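\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ds}{\langle D\rangle^s}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly transverse Boussinesq systems]{A short proof of long time existence for weakly transverse Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Saut and Xu on the existence, over times of order $1/\e$, of curl-free solutions to weakly transverse Boussinesq systems. No change of unknowns is needed. One explicit cubic correction of the energy yields a uniform estimate for the linearized system, and we apply this estimate to the solution and to its time derivative. The argument treats both cases of the theorem at once and lowers the regularity assumption from $s>3$ to $s>2$.
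\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The general setting}

Weakly transverse Boussinesq systems describe long surface water waves of small amplitude $\e$ which vary more slowly in the transverse direction $y$ than in the direction of propagation $x$. Lannes and Saut \cite{LS} introduced them as a more accurate substitute for the Kadomtsev--Petviashvili equation, free of its zero mass constraint. The justification of such a model requires solutions that remain bounded for times of order $1/\e$. For the isotropic Boussinesq systems of \cite{BCS,BCL}, results of this kind can be found in \cite{SX,Bu,SWX}.

In the weakly transverse regime, Li, Saut and Xu \cite{LSX} derived from the models of \cite{LS} the following system, written here after a rescaling of $y$:
\begin{equation}\label{WTB}
\left\{\begin{aligned}
&(1-b\e\p_x^2)v_t+(1+a\e\p_x^2)\z_x+\e V\cdot\na v+\tfrac\e2\z\z_x=0,\\
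&(1-e\e\p_x^2)w_t+(1+f\e\p_x^2)\z_y+\e V\cdot\na w+\tfrac\e2\z\z_y=0,\\
&(1-d\e\p_x^2)\z_t+(1+c\e\p_x^2)v_x+(1+g\e\p_x^2)w_y+\e V\cdot\na\z+\tfrac\e2\z\dive V=0.
\end{aligned}\right.
\end{equation}
Here $(x,y)\in\R^2$ and $\e\in(0,1)$. The unknowns $V=(v,w)$ and $\z$ represent the horizontal velocity and the surface elevation. We assume that
\begin{equation}\label{param}
a+b+c+d=\tfrac13,\quad d+e+f+g=\tfrac23,\qquad a=f=g\le0,\quad b=e>0,\quad d>0,
\end{equation}
which implies $c=a-\frac13$. The main theorem of \cite{LSX} gives long time existence, for data satisfying $v_y=w_x$, in two instances of \eqref{param}:
\[
\textbf{case 1: } a=0,\quad b=d=-c=\tfrac13;\qquad\qquad
\textbf{case 2: } a=-\tfrac16,\quad b=d=-c=\tfrac12.
\]
Its proof, the only one we know of, symmetrizes \eqref{WTB} by a linear change of unknowns followed by a nonlinear one, separately in each case. The purpose of this paper is to prove the theorem by a direct energy estimate.

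\subsection{Reformulation of the system}

For $\sigma\ge0$ let $J_\sigma=1-\sigma\e\p_x^2$, and set
\[
J=J_b,\qquad Y=J_{-a},\qquad K=J_{-c}Y^{-1}=1-\tfrac\e3\p_x^2Y^{-1},\qquad M=\operatorname{diag}(J,J,J_d).
\]
For $U=(v,w,\z)$ and $W=(W_1,W_2,W_3)$ we define
\begin{gather*}
LU=M^{-1}Y\bigl(\z_x,\ \z_y,\ Kv_x+w_y\bigr),\\
A(U)W=V\cdot\na W+\tfrac12\z\,\bigl(\p_xW_3,\ \p_yW_3,\ \p_xW_1+\p_yW_2\bigr),\qquad B(U,W)=M^{-1}A(U)W.
\end{gather*}
The Cauchy problem for \eqref{WTB} is then
\begin{equation}\label{CP}
U_t+LU+\e B(U,U)=0,\qquad U|_{t=0}=U_0.
\end{equation}
We call $W$ \emph{curl-free} if $\p_yW_1=\p_xW_2$. Let $X^r$ be the Hilbert space of real vector fields with norm
\[
\|W\|_{X^r}^2=\|(JK)^{\frac12}W_1\|_{H^r}^2+\|J^{\frac12}W_2\|_{H^r}^2+\|J_d^{\frac12}W_3\|_{H^r}^2,
\]
and let $Z^s$ be the Hilbert space of curl-free $U\in X^s$ such that $LU\in X^s$, with norm
\[
\|U\|_{Z^s}^2=\|U\|_{X^s}^2+\|LU\|_{X^s}^2.
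\]

\subsection{Main result}

\begin{theorem}\label{main}
Assume \eqref{param} and let $s>2$. There are constants $\kappa,C>0$, depending only on $s,a,b,d$, with the following property. Let $\e\in(0,1)$, $E_0>0$ and $U_0\in Z^s$ satisfy
\[
\|U_0\|_{X^s}\le E_0,\qquad \sqrt\e\,E_0\le\kappa,
\]
and put $T_0=\kappa/E_0$. Then \eqref{CP} has a solution $U\in C([0,T_0/\e];Z^s)\cap C^1([0,T_0/\e];X^s)$. It is unique in $L^\infty(0,T_0/\e;X^s)$, and
\begin{equation}\label{bound}
\|U(t)\|_{Z^s}\le C\|U_0\|_{Z^s}\qquad\text{for all }t\in[0,T_0/\e].
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{LSX}. Indeed, Lemma \ref{lem L} below shows that for curl-free $U$ we have in case 1
\begin{equation}\label{norm 1}
\|U\|_{Z^s}^2=\|(Jv,J^{\frac12}v_x,v_y)\|_{H^s}^2+\|(J^{\frac12}w,w_x,J^{-\frac12}w_y)\|_{H^s}^2+\|(J^{\frac12}\z,\z_x,J^{-\frac12}\z_y)\|_{H^s}^2,
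\end{equation}
and in case 2, uniformly in $\e$,
\begin{equation}\label{norm 2}
\|U\|_{Z^s}\sim\|J^{\frac12}(v,w,\z)\|_{H^{s+1}}.
\end{equation}
These are the norms in which the data and the solution are measured in \cite{LSX}, where $s>3$. Moreover, the set $X^s$ does not depend on $\e\in(0,1]$, and its norm is nondecreasing in $\e$. For a given $U_0$ we may therefore choose $E_0$ independent of $\e$. The conclusion then holds for all $\e<\e_0=\min\{1,\kappa^2E_0^{-2}\}$, with $T_0$ independent of $\e$.
\end{remark}

\subsection{Main idea of the proof}

The operator $L$ is skew-symmetric in $X^0$, whereas $A(U)$ is skew-symmetric in $L^2$ up to a bounded operator. Only the weight $K$ on the first component prevents us from using both facts at once. There are two difficulties.

\smallskip
\emph{1) The time scale.} Put $u=Y^{-1}W_1$, so that $KW_1=W_1-\frac\e3u_{xx}$. In the energy estimate for the linearized system, the weight $K$ produces the term $\frac{\e^2}3\int\z\,\p_xW_3\,u_{xx}$. A direct bound for it is $O(\sqrt\e)$, while we need $O(\e)$. The same loss is the reason for the nonlinear good unknowns of \cite{LSX}. However, the first equation says that $\p_xW_3=-Ju_t$ up to an acceptable error. The bad term is thus essentially a time derivative, and we move it into the energy.

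\smallskip
\emph{2) The anisotropic norm.} The norm \eqref{norm 1} involves a Fourier multiplier whose commutator with $w\p_y$ loses a $y$-derivative. We never form this commutator. The norm is the graph norm of $L$, so on solutions it is equivalent to $\|U\|_{X^s}+\|U_t\|_{X^s}$. It therefore suffices to differentiate the system in time, for which the Leibniz rule is available.

\smallskip
Both devices are known in other settings. Energies with solution-dependent corrections are used for isotropic Boussinesq systems in \cite{SX,Bu,SWX}. Correcting the energy instead of transforming the unknown is the modified energy method of Hunter, Ifrim, Tataru and Wong \cite{HITW}. Estimating time derivatives and recovering space derivatives from the equation is classical for hyperbolic systems, see for instance \cite{Sch}, and is used for Boussinesq systems in \cite{SWX,LSX2}. The quantity $\|U\|_{X^s}^2$ is the lower order energy of \cite{LSX}. Our contribution is the correction \eqref{def E} and the observation that, combined with one time derivative, it replaces the whole symmetrization. No result of \cite{LSX} is used.

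\section{Preliminary}

\subsection{Definitions and notations}

Constants, including those implicit in $\lesssim$ and $\sim$, depend only on $s,a,b,d$. We write $(\cdot\,|\,\cdot)$ for the inner product of $L^2(\R^2)$, $\Ds=(1-\Delta)^{s/2}$, and $\Pi_n$ for the Fourier projection onto $\{|\xi|\le n\}$. A Fourier multiplier and its symbol are denoted by the same letter. By \eqref{param},
\begin{equation}\label{symbols}
Y\ge1,\qquad K\ge1,\qquad YK\sim J\sim J_d\sim1+\e\xi_1^2.
\end{equation}
In particular $K\lesssim J$ and $JY^{-1}\sim K\lesssim(JK)^{\frac12}$. Hence
\begin{gather}
\|W\|_{H^r}+\sqrt\e\|\p_xW\|_{H^r}+\|JY^{-1}W_1\|_{H^r}\lesssim\|W\|_{X^r},\label{X lower}\\
\|M^{-1}G\|_{X^r}\lesssim\|G_1\|_{H^r}+\|J^{-\frac12}G\|_{H^r}\lesssim\|G\|_{H^r}.\label{X upper}
\end{gather}

From now on $s>2$, so that $H^{s-1}(\R^2)$ is an algebra embedded in $L^\infty$. With this embedding, the product and commutator estimates of Kato and Ponce \cite{KP} give
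\begin{align}
\|\phi\psi\|_{H^s}&\lesssim\|\phi\|_{H^s}\|\psi\|_{H^{s-1}}+\|\phi\|_{H^{s-1}}\|\psi\|_{H^s},\label{tame}\\
\|\Ds(\phi\psi)-\phi\Ds\psi\|_{L^2}&\lesssim\|\phi\|_{H^s}\|\psi\|_{H^{s-1}}.\label{KP}
\end{align}

\subsection{Technical lemmas}

The first lemma concerns the linear part.

\begin{lemma}\label{lem L}
We have $\|LU\|_{X^{r-1}}\lesssim\|U\|_{X^r}$ for all $r$, and $(LU\,|\,U)_{X^0}=0$ for $U\in X^1$. For $U\in Z^s$,
\begin{equation}\label{Z lower}
\|(U_x,\,v_y,\,J^{-\frac12}U_y)\|_{H^s}\lesssim\|U\|_{Z^s}.
\end{equation}
For curl-free $U$, \eqref{norm 1} holds in case 1 and \eqref{norm 2} holds in case 2.
\end{lemma}

\begin{proof}
First, $(LU\,|\,U)_{X^0}=(KY\z_x\,|\,v)+(Y\z_y\,|\,w)+(KYv_x+Yw_y\,|\,\z)=0$. Next, let
\[
\Lambda^2=\frac{Y^2(K\xi_1^2+\xi_2^2)}{JJ_d}\sim\frac YJ\,\xi_1^2+\frac{Y^2}{J^2}\,\xi_2^2.
\]
Plancherel's theorem and the identity
\[
|K\xi_1\hat v+\xi_2\hat w|^2+K|\xi_2\hat v-\xi_1\hat w|^2=(K\xi_1^2+\xi_2^2)(K|\hat v|^2+|\hat w|^2)
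\]
give $\|LU\|_{X^r}\le\|\Lambda U\|_{X^r}$, with equality if $U$ is curl-free. By \eqref{symbols} we have $\Lambda\lesssim|\xi|$, which gives the bound for $L$. We also have $J\Lambda^2\gtrsim\xi_1^2+J^{-1}\xi_2^2$, which gives \eqref{Z lower} since $v_y=w_x$.

In case 1, $Y=1$ and $K=J=J_d$, so $J(1+\Lambda^2)=J+\xi_1^2+J^{-1}\xi_2^2$. This is \eqref{norm 1}. In case 2, $K\sim1$ and $\Lambda\sim|\xi|$. This is \eqref{norm 2}.
\end{proof}

The second lemma concerns the quadratic part.

\begin{lemma}\label{lem B}
The following estimates hold:
\begin{gather}
\|B(W,U)\|_{X^r}\lesssim\|W\|_{X^r}\|U\|_{X^s}\qquad\text{for }r\in\{0,s-1\},\label{B low}\\
\|\Ds B(U,W)-B(U,\Ds W)\|_{X^0}\lesssim\|U\|_{X^s}\|W\|_{X^s},\label{B com}\\
\|B(W,U)\|_{X^s}\lesssim\|W\|_{X^s}\|U\|_{X^s}+\|W\|_{X^{s-1}}\|U\|_{Z^s}\qquad\text{for }U\in Z^s.\label{B top}
\end{gather}
\end{lemma}

\begin{proof}
The components of $A(W)U$ are linear combinations of products $\phi\psi$, where $\phi$ is a component of $W$ and $\psi$ is a component of $\na U$. As $\|\psi\|_{H^{s-1}}\lesssim\|U\|_{X^s}$, \eqref{B low} follows from \eqref{X upper}. Estimate \eqref{B com} follows from \eqref{X upper} and \eqref{KP}.

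To prove \eqref{B top} we use the first inequality in \eqref{X upper}. The first component of $A(W)U$ is $W_1v_x+W_2v_y+\frac12W_3\z_x$, and \eqref{tame} and \eqref{Z lower} give the required bound for its $H^s$ norm. By \eqref{Z lower}, it remains to show that
\begin{equation}\label{J product}
\|J^{-\frac12}(\phi\psi)\|_{H^s}\lesssim\|J^{\frac12}\phi\|_{H^s}\|J^{-\frac12}\psi\|_{H^{s-1}}+\|J^{\frac12}\phi\|_{H^{s-1}}\|J^{-\frac12}\psi\|_{H^s}.
\end{equation}
With $h=J^{-1}\psi$ we have
\[
\phi\psi=\phi h+b\,(\sqrt\e\phi_x)(\sqrt\e h_x)-b\sqrt\e\,\p_x(\phi\,\sqrt\e h_x).
\]
The symbols of $J^{-\frac12}$ and $\sqrt\e\p_xJ^{-\frac12}$ are bounded uniformly in $\e$, and $\|(h,\sqrt\e h_x)\|_{H^r}\sim\|J^{-\frac12}\psi\|_{H^r}$ for all $r$. Applying \eqref{tame} to the three products gives \eqref{J product}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The modified energy for the linearized system}

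For $W\in X^0$ and $\sigma\in\{-a,b\}$ we put
\[
u=Y^{-1}W_1,\qquad q_\sigma=\e u_x^2+\sigma\e^2u_{xx}^2.
\]
By \eqref{X lower},
\begin{equation}\label{u bounds}
\sqrt\e\|u_x\|_{L^2}+\e\|u_{xx}\|_{L^2}\lesssim\|W\|_{X^0},\qquad\|q_\sigma\|_{L^1}\lesssim\|W\|_{X^0}^2.
\end{equation}
Given $\z\in L^\infty(\R^2)$, we define the modified energy
\begin{equation}\label{def E}
\cE_\z(W)=\|W\|_{X^0}^2-\frac\e6\int_{\R^2}\z\,q_b\,dxdy.
\end{equation}
By \eqref{u bounds}, there is a constant $\delta\in(0,1)$ such that
\begin{equation}\label{coercive}
\tfrac12\|W\|_{X^0}^2\le\cE_\z(W)\le2\|W\|_{X^0}^2\qquad\text{whenever }\e\|\z\|_{L^\infty}\le\delta.
\end{equation}

\begin{proposition}\label{linear}
Let $I$ be a compact interval, and let $\Pi$ be the identity or one of the $\Pi_n$. Let $U=(V,\z)$ be Lipschitz on $I\times\R^2$, with $|U|+|U_t|+|\na U|\le m$ and $\sqrt\e\,m\le\delta$. If $W=\Pi W\in\Lip(I;X^1)$ is curl-free and solves
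\begin{equation}\label{lin eq}
W_t+LW+\e\Pi B(U,W)=F,
\end{equation}
then for almost every $t\in I$
\begin{equation}\label{lin est}
\Bigl|\frac d{dt}\cE_\z(W)\Bigr|\lesssim\e m\|W\|_{X^0}^2+\|F\|_{X^0}\|W\|_{X^0}.
\end{equation}
\end{proposition}

\begin{proof}
The functions $W,u,u_x,u_{xx}$ belong to $\Lip(I;H^1)$, which justifies the computations below. Since $W$ is curl-free, $\na W_1=\p_x(W_1,W_2)$, and \eqref{X lower} gives
\begin{equation}\label{grad}
\sqrt\e\,\|(\na u,\,\na W_1,\,\p_xW_3)\|_{L^2}\lesssim\|W\|_{X^0}.
\end{equation}
We take the $X^0$ inner product of \eqref{lin eq} with $W$. Using $(LW\,|\,W)_{X^0}=0$, $\Pi W=W$ and $KW_1=W_1-\frac\e3u_{xx}$, we find
\begin{equation}\label{identity}
\frac d{dt}\|W\|_{X^0}^2=2(F\,|\,W)_{X^0}-2\e\,(A(U)W\,|\,W)+\frac{2\e}3\,I_1+\frac\e3\,I_2,
\end{equation}
where
\[
I_1=\e\,(V\cdot\na Yu\,|\,u_{xx}),\qquad I_2=\e\,(\z\,\p_xW_3\,|\,u_{xx}).
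\]
Integration by parts gives
\[
2\,|(A(U)W\,|\,W)|=\Bigl|\int|W|^2\dive V+W_3(\z_xW_1+\z_yW_2)\Bigr|\lesssim m\|W\|_{X^0}^2.
\]
For both $I_1$ and $I_2$ we use the following identity, obtained by one integration by parts in $x$. If $\phi$ is bounded and Lipschitz and $\p\in\{\p_t,\p_x,\p_y\}$, then
\begin{equation}\label{ibp}
\e\,(\phi\,\p J_\sigma u\,|\,u_{xx})=-\frac12\int\phi\,\p q_\sigma-\e\,(\phi_x\,\p u\,|\,u_x).
\end{equation}

\emph{Estimate of $I_1$.} We apply \eqref{ibp} with $\sigma=-a$ to $v\p_x$ and to $w\p_y$. By \eqref{u bounds} and \eqref{grad},
\[
|I_1|=\Bigl|\frac12\int q_{-a}\dive V-\e\,(V_x\cdot\na u\,|\,u_x)\Bigr|\lesssim m\|W\|_{X^0}^2.
\]

\emph{Estimate of $I_2$.} Applying $JY^{-1}$ to the first component of \eqref{lin eq}, we get
\[
\p_xW_3=-Ju_t+\rho,\qquad\rho=JY^{-1}F_1-\e\Pi Y^{-1}\bigl(V\cdot\na W_1+\tfrac12\z\,\p_xW_3\bigr).
\]
By \eqref{X lower} and \eqref{grad}, $\|\rho\|_{L^2}\lesssim\|F\|_{X^0}+\sqrt\e\,m\|W\|_{X^0}$. Since $\sqrt\e\,m\le1$ and $u_t=J^{-1}(\rho-\p_xW_3)$, it follows that
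\[
\|\rho\|_{L^2}+\sqrt\e\|u_t\|_{L^2}\lesssim\|F\|_{X^0}+\|W\|_{X^0}.
\]
Now \eqref{ibp}, with $\sigma=b$ and $\phi\,\p=\z\p_t$, gives
\[
I_2-\frac12\frac d{dt}\int\z q_b=-\frac12\int\z_tq_b+\e\,(\z_xu_t\,|\,u_x)+\e\,(\z\rho\,|\,u_{xx}).
\]
By \eqref{u bounds}, the absolute value of the right-hand side is $\lesssim m(\|F\|_{X^0}+\|W\|_{X^0})\|W\|_{X^0}$.

We insert these estimates into \eqref{identity} and move $\frac\e6\frac d{dt}\int\z q_b$ to the left. As $\e m\le1$, this proves \eqref{lin est}.
\end{proof}

\subsection{The a priori energy estimates}\label{sec apriori}

We work directly with the Friedrichs approximations
\begin{equation}\label{approx}
\p_tU^n+LU^n+\e\Pi_nB(U^n,U^n)=0,\qquad U^n|_{t=0}=\Pi_nU_0.
\end{equation}
If $U$ is curl-free, the first two components of $LU$ and of $B(U,U)$ are the gradients of $J^{-1}Y\z$ and of $J^{-1}(\frac12|V|^2+\frac14\z^2)$ respectively. Thus \eqref{approx} is an ordinary differential equation, with a continuous polynomial vector field, in the Hilbert space of curl-free elements of $\Pi_nX^s$. It has a maximal solution, smooth in time, which continues in both time directions as long as its $X^s$ norm stays bounded.

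We drop the index $n$, and suppose that on a compact interval $I\ni0$
\begin{equation}\label{ansatz}
\|U(t)\|_{X^s}\le R,\qquad\text{where }\sqrt\e R\le\delta_1.
\end{equation}
Here $\delta_1\in(0,1)$ is a small constant. By \eqref{approx}, Lemma \ref{lem L}, \eqref{B low} and \eqref{B top},
\begin{equation}\label{Ut}
\|U_t\|_{X^{s-1}}\lesssim R,\qquad\|U_t+LU\|_{X^s}\lesssim\e R\|U\|_{Z^s}.
\end{equation}
For $\delta_1$ small enough, the first bound shows that $U$ satisfies the hypothesis of Proposition \ref{linear} with $m\sim R$. The second shows that $\|U\|_{X^s}+\|U_t\|_{X^s}\sim\|U\|_{Z^s}$. Hence, by \eqref{coercive},
\begin{equation}\label{def N}
N_0:=\cE_\z(\Ds U)\sim\|U\|_{X^s}^2,\qquad N_1:=\cE_\z(\Ds U)+\cE_\z(\Ds U_t)\sim\|U\|_{Z^s}^2.
\end{equation}

For $j=0,1$, the curl-free field $W=\Ds\p_t^jU$ solves \eqref{lin eq} with $\Pi=\Pi_n$ and
\[
F=-\e\Pi_n\Bigl(\Ds B(U,\p_t^jU)-B(U,\Ds\p_t^jU)+j\,\Ds B(U_t,U)\Bigr).
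\]
By \eqref{B com}, \eqref{B top} and \eqref{Ut}, we have $\|F\|_{X^0}\lesssim\e RN_j^{1/2}$. Proposition \ref{linear} therefore gives $|N_j'|\le C_1\e RN_j$ for a constant $C_1$, so that
\begin{equation}\label{gronwall}
N_j(t)\le\exp(C_1\e R|t|)\,N_j(0),\qquad t\in I,\quad j=0,1.
\end{equation}
By \eqref{def N}, there is a constant $C\ge1$ such that, for $t\in I$ with $|t|\le T:=(C_1\e R)^{-1}$,
\begin{equation}\label{uniform}
\|U(t)\|_{X^s}\le C\|U_0\|_{X^s},\qquad\|U(t)\|_{Z^s}+\|U_t(t)\|_{X^s}\le C\|U_0\|_{Z^s}.
\end{equation}

We now take $R=2CE_0$, which is allowed if $2C\kappa\le\delta_1$. The bound in \eqref{ansatz} holds strictly at $t=0$, and \eqref{uniform} improves it to $R/2$. By continuity, every $U^n$ exists on $[-T,T]$ and satisfies \eqref{ansatz}--\eqref{uniform} there. Finally, $T\ge T_0/\e$ if $2CC_1\kappa\le1$.

\subsection{Existence, uniqueness and continuity in time}

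The remaining steps follow the usual scheme for symmetric hyperbolic systems, as in \cite[Chapter 2]{Ma}.

\smallskip
\textbf{Step 1. Existence.} For $n\ge k$, the difference $W=U^n-U^k$ solves \eqref{lin eq} with $U=U^n$, $\Pi=\Pi_n$ and
\[
F=-\e\Pi_nB(W,U^k)-\e(\Pi_n-\Pi_k)B(U^k,U^k).
\]
By \eqref{B low}, $\|F\|_{X^0}\lesssim\e R\|W\|_{X^0}+\e k^{1-s}R^2$. Also $\|W(0)\|_{X^0}\le k^{-s}E_0$. Proposition \ref{linear} and Gronwall's lemma show that $(U^n)$ is a Cauchy sequence in $C([-T,T];X^0)$. By interpolation it converges in $C([-T,T];X^r)$ for every $r\in(2,s)$, to a limit $U$.

By Lemma \ref{lem L}, and \eqref{B low} with $r$ in place of $s$, the derivatives $\p_tU^n$ converge to $-LU-\e B(U,U)$ in $C([-T,T];X^{r-1})$. Thus $U$ solves \eqref{CP}. For each $t$, the pair $(U^n(t),\p_tU^n(t))$ is bounded in $Z^s\times X^s$, so it converges weakly there. Consequently $U$ satisfies \eqref{uniform}, which proves \eqref{bound}. It also inherits from $U^n$ the hypothesis of Proposition \ref{linear}.

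\smallskip
\textbf{Step 2. Uniqueness.} Let $\tilde U=(\tilde V,\tilde\z)\in L^\infty(I;X^s)$ solve \eqref{CP} on a compact interval $I$ with $0\in I\subset[-T,T]$. By Lemma \ref{lem L} and \eqref{B low}, $\tilde U\in\Lip(I;X^{s-1})$. Its curl $\omega=\tilde w_x-\tilde v_y$ satisfies $J\omega_t+\e\dive(\omega\tilde V)=0$, whence
\[
\frac d{dt}\|J^{\frac12}\omega\|_{L^2}^2=-\e\int\omega^2\dive\tilde V.
\]
Since $\omega(0)=0$, Gronwall's lemma gives $\omega=0$. Therefore $W=U-\tilde U$ is curl-free. It solves \eqref{lin eq} with $\Pi$ the identity and $F=-\e B(W,\tilde U)$. By \eqref{B low}, Proposition \ref{linear} and Gronwall's lemma, $W=0$.

\smallskip
\textbf{Step 3. Continuity in time.} The pair $\Phi=(U,U_t)$ is bounded in $X^s\times X^s$ and continuous in $X^0\times X^0$, hence weakly continuous in $X^s\times X^s$. By \eqref{coercive},
\[
\|(W,W')\|_{(t)}^2=\cE_{\z(t)}(\Ds W)+\cE_{\z(t)}(\Ds W')
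\]
defines an equivalent Hilbert norm on this space. By \eqref{u bounds}, this quadratic form depends continuously, in norm, on $\z(t)\in L^\infty$.

We pass to the limit in \eqref{gronwall} with $j=1$, noting that $\z^n\to\z$ uniformly. On the left we use weak lower semicontinuity. On the right, $\Pi_nU_0\to U_0$ in $Z^s$, so that $\p_tU^n(0)\to U_t(0)$ in $X^s$ by \eqref{B top}. We obtain
\[
\|\Phi(t)\|_{(t)}^2\le\exp(C_1\e R|t|)\,\|\Phi(0)\|_{(0)}^2.
\]
As $\z(t)\to\z(0)$ in $L^\infty$ when $t\to0$, it follows that $\limsup_{t\to0}\|\Phi(t)\|_{(0)}\le\|\Phi(0)\|_{(0)}$. Together with weak continuity, this shows that $\Phi$ is strongly continuous at $t=0$.

If $4C^2\kappa\le\delta_1$, the whole construction applies with $R$ in place of $E_0$, and hence to the datum $U(t_0)$ for any $t_0\in[-T,T]$. By Step 2, the resulting solution agrees with $U(t_0+\cdot)$ near $0$. So $\Phi$ is continuous at $t_0$, and $U\in C^1([-T,T];X^s)$.

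Finally, let $W=U(t)-U(t_0)$. By \eqref{CP},
\[
LW=U_t(t_0)-U_t(t)-\e B(U(t),W)-\e B(W,U(t_0)),
\]
and \eqref{B top} gives
\[
\|W\|_{Z^s}\lesssim\|U_t(t)-U_t(t_0)\|_{X^s}+\bigl(1+\e\|U(t_0)\|_{Z^s}\bigr)\|W\|_{X^s}+\e R\|W\|_{Z^s}.
\]
For $\delta_1$ small enough the last term is absorbed by the left-hand side. The other terms tend to $0$ as $t\to t_0$. Hence $U\in C([-T,T];Z^s)$, and Theorem \ref{main} is proved. \qed

\section{Final remarks}

The assumption $b,d>0$ enters through \eqref{symbols}, which lets the energy control $\sqrt\e\,\p_xW$. The endpoint values $b=0$ and $d=0$ belong to the class of systems considered in \cite{LSX}, though not to the theorem proved there, and we do not treat them. The curl-free condition is needed for the description of the graph norm in Lemma \ref{lem L} and for the bound on $\p_yW_1$ in \eqref{grad}. No dispersive decay is used, and the argument gives no information beyond times of order $1/\e$.

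\begin{thebibliography}{99}

\bibitem{BCS} J.~L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. I: Derivation and linear theory}, J. Nonlinear Sci. \textbf{12} (2002), 283--318.

\bibitem{BCL} J.~L. Bona, T. Colin and D. Lannes, \emph{Long wave approximations for water waves}, Arch. Ration. Mech. Anal. \textbf{178} (2005), 373--410.

\bibitem{Bu} C. Burtea, \emph{New long time existence results for a class of Boussinesq-type systems}, J. Math. Pures Appl. \textbf{106} (2016), 203--236.

\bibitem{HITW} J.~K. Hunter, M. Ifrim, D. Tataru and T.~K. Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3407--3412.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

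\bibitem{LS} D. Lannes and J.-C. Saut, \emph{Weakly transverse Boussinesq systems and the Kadomtsev--Petviashvili approximation}, Nonlinearity \textbf{19} (2006), 2853--2875.

\bibitem{LSX} Q. Li, J.-C. Saut and L. Xu, \emph{Long time existence for a class of weakly transverse Boussinesq systems}, arXiv:2410.11508 (2024).

\bibitem{LSX2} Q. Li, J.-C. Saut and L. Xu, \emph{Long time existence for a Boussinesq-like system with strong topography variation}, arXiv:2507.17282 (2025).

\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Applied Mathematical Sciences 53, Springer, New York, 1984.

\bibitem{SWX} J.-C. Saut, C. Wang and L. Xu, \emph{The Cauchy problem on large time for surface-waves-type Boussinesq systems II}, SIAM J. Math. Anal. \textbf{49} (2017), 2321--2386.

\bibitem{SX} J.-C. Saut and L. Xu, \emph{The Cauchy problem on large time for surface waves Boussinesq systems}, J. Math. Pures Appl. \textbf{97} (2012), 635--662.

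\bibitem{Sch} S. Schochet, \emph{The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit}, Comm. Math. Phys. \textbf{104} (1986), 49--75.

\end{thebibliography}

\end{document}
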